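\documentclass[notitlepage,prd,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Mass of the Triply-Top Baryon from Toponium at Complete Order $m_t\alpha_s^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mass of the triply-top baryon ($\Omega_{ttt}$) relative to that of vector toponium ($\psi_t$) in potential nonrelativistic QCD. The calculation contains every QCD term through order $m_t\alpha_s^4$, including the $1/m$ and $1/m^2$ potentials left out of the most recent determination, as well as photon and Higgs exchange. The matrix elements are found in closed form with a three-body wave function whose corrections amount to about 2~MeV. One small two-loop term is instead bounded, between 0 and 13~MeV. We obtain $M(\Omega_{ttt})-\frac32M(\psi_t)=1.10^{+0.12}_{-0.06}\pm0.02$~GeV, of which 0.33~GeV lies beyond the static QCD potential. The leading gluon-condensate shift is shown to be below 1~MeV. For $m_t=172.56(31)$~GeV the baryon mass is $514.6\pm1.0$~GeV, about 3~GeV below the three-quark threshold, in contrast to the QCD sum-rule central value, which lies above it.
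\end{abstract}
\maketitle

\section{Introduction}

The top quark is heavy enough for both the inverse size and the binding energy of an all-top bound state to exceed $\Lambda_{\rm QCD}$. Interest in these states was renewed by the excess that CMS and ATLAS observe at the $t\bar t$ threshold \cite{CMS,ATLAS}. The masses of the pseudoscalar and vector toponia, $\eta_t$ and $\psi_t$, are known in perturbation theory through order $m\alpha_s^5$ \cite{PY,PS,BKS}.

Much less is known about $\Omega_{ttt}$. QCD sum rules give $517.81^{+1.82}_{-1.88}$~GeV \cite{NA}, which leaves the sign of the binding energy open. A potential model with photon and Higgs exchange gives 513.58~GeV \cite{ZXZ}. In potential nonrelativistic QCD (pNRQCD), triply heavy baryons were treated variationally at leading order in Ref.~\cite{Jia}. The two-loop static potential \cite{BGV} was added in Ref.~\cite{LPW}, together with an estimate of the $1/m$ term, and was later used in Green's function Monte Carlo calculations \cite{AW}. The closest work to ours is that of Assi, Kronfeld, Vaiva and Wagman \cite{AKVW}, who subtract the leading renormalon and include top baryons. Their Hamiltonian is static. As they point out, the omitted $1/m$ and $1/m^2$ terms enter at the same order, $m\alpha_s^4$, as the two-loop potential. To our knowledge, no published triply heavy baryon mass is complete at this order, the next-to-next-to-leading order (NNLO).

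In this work we carry out the complete NNLO calculation for the difference
\begin{equation}
\Delta=M(\Omega_{ttt})-\tfrac32M(\psi_t).
\end{equation}
The same combination is used for bottom quarks on the lattice \cite{Meinel}. The quark masses cancel in it, and so does the leading renormalon \cite{Beneke}, which adds a constant to the $Q\bar Q$ potential and half of that constant to each $QQ$ pair. Masses refer to stable quarks. The physical $\Omega_{ttt}$ has a width near $3\Gamma_t\simeq4$~GeV, so its mass locates a pole and not a narrow peak.

Section~\ref{sec:form} derives the mass relation. Section~\ref{sec:num} evaluates it and compares it with earlier results, and Section~\ref{sec:con} concludes. The integrals and the corrections to the wave function are given in the Appendix.

\section{pNRQCD Formalism for the All-Top Systems}\label{sec:form}

Let $m$ be the pole mass and $\alpha_s=\alpha_s(\mu)$ the $\overline{\rm MS}$ coupling. We write
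\begin{equation}
\kappa=\tfrac23\alpha_s,\qquad a_s=\frac{\alpha_s}{4\pi},\qquad \ell=\ln\frac{\mu}{2m\kappa},
\end{equation}
and count $\alpha_{\rm em}$ as $O(\alpha_s^2)$. Unless units are displayed, lengths are in units of $1/(m\kappa)$ and energies in units of $m\kappa^2$. We first describe the leading-order states and then evaluate the corrections in them.

\subsection{Physical side}

At leading order toponium has $H_0=\bm p^2-2/r$, ground state $e^{-r}$ and energy $-1$. Three quarks have a single color singlet, on which $T_i\cdot T_j=-2/3$. Hence
\begin{equation}
H_0=\sum_i\frac{\bm p_i^2}{2}-\sum_{i<j}\frac1{r_{ij}}.
\end{equation}
The ground state is spatially symmetric with zero orbital angular momentum, so its spin is $3/2$. We start from the product of pair functions used in Refs.~\cite{AW,AKVW},
\begin{equation}
\psi_0=e^{-s/2},\qquad s=r_{12}+r_{23}+r_{31}.
\end{equation}
In the perimetric coordinates \cite{Pekeris} $u_1=r_{12}+r_{13}-r_{23}$ and cyclic, one has $s=u_1+u_2+u_3$ and
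\begin{equation}\label{meas}
\langle O\rangle=\frac1{14}\int_0^\infty\! d^3u\;e^{-s}\,W\,O,\qquad W=(u_1+u_2)(u_2+u_3)(u_3+u_1).
\end{equation}
The angles of the quark triangle obey $\sum_i\cos\theta_i=1+4w$, where $w=u_1u_2u_3/W\in[0,\frac18]$. It follows that $\frac12\sum_i|\nabla_is|^2=4(1+w)$ and
\begin{equation}\label{local}
H_0\psi_0=-(1+w)\psi_0,\qquad \langle w\rangle=\tfrac1{14}.
\end{equation}
The exact energy is therefore at most $-15/14=-1.07143$. The Appendix finds a correction of only $-3.5\times10^{-4}$, in agreement with the numerical value $-1.072$ \cite{VS}.

Integrating Eq.~(\ref{meas}) at fixed $\rho=2r_{12}$ gives the pair distribution $P(\rho)=\frac1{14}\rho^2(2+\rho+\rho^2/6)e^{-\rho}$. For the baryon ($B$) and the meson ($M$) we then have
\begin{equation}\label{mom}
\langle r^{\nu-1}\rangle_B=\frac57\,\frac{\Gamma(2+\nu)}{2^\nu}\Big(1+\frac\nu5\Big)\Big(1+\frac\nu6\Big),\qquad
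\langle r^{\nu-1}\rangle_M=\frac{\Gamma(2+\nu)}{2^\nu}.
\end{equation}

Second-order effects need excited states. On functions $f(s)$, Eqs.~(\ref{meas})--(\ref{mom}) reduce the energy functional to a Coulomb problem,
\begin{equation}\label{rad}
\langle f|H_0|f\rangle=4b\int_0^\infty\! ds\,s^{2n}\Big(f'^2-\frac ns f^2\Big),\qquad \|f\|^2=\int_0^\infty\! ds\,s^{2n}f^2,
\end{equation}
with $(b,n)=(15/14,\,5/2)$. The meson is the case $(b,n)=(1,1)$ with $s=2r$. Excitations of the shape of the triangle are treated in the Appendix.

\subsection{QCD side}

\paragraph{Static pair potential and photon exchange.}
The $Q\bar Q$ potential is $-2(1+U)/r$, with \cite{Schroeder}
\begin{equation}
U=\delta_\gamma+a_s(a_1+2\beta_0L)+a_s^2\Big[a_2+\frac{\pi^2}3\beta_0^2+(4a_1\beta_0+2\beta_1)L+4\beta_0^2L^2\Big].
\end{equation}
Here $L=\ln(\mu re^{\gamma_E})$ in physical units, $\beta_0=11-\frac23n_f$, $\beta_1=102-\frac{38}3n_f$, $a_1=\frac{31}3-\frac{10}9n_f$ and $a_2=456.749-66.354n_f+1.2346n_f^2$. The three-quark potential is $-\sum_{i<j}(1+U)/r_{ij}+\delta V$, where the two-loop remainder $\delta V$ is discussed below. With $\epsilon=4\alpha_{\rm em}/(9\kappa)$, the photon gives $\delta_\gamma=\epsilon/2$ for the meson and $\delta_\gamma=-\epsilon$ for the baryon.

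Write the energy as $-bk^2$ and rescale $s\to s/k$. The radial equation becomes
\begin{equation}\label{sturm}
k\,Gf=\big[1+U(s/k)\big]f,\qquad G=\frac{s}{4n}\Big(1-4\partial_s^2-\frac{8n}s\partial_s\Big),
\end{equation}
where $U$ is averaged over shapes with weight $\sum1/r_{ij}$. The eigenfunctions of $G$ are the Coulomb Sturmians $e^{-s/2}L_j^{2n-1}(s)$, with eigenvalues $1+j/n$. They are orthogonal with weight $s^{2n-1}$, and after normalization
\begin{equation}\label{me}
\langle0|s^\nu|j\rangle=\frac{\Gamma(2n+\nu)}{\Gamma(2n)}\,\frac{(-\nu)_j}{\sqrt{j!\,(2n)_j}}.
\end{equation}
The derivative at $\nu=0$ gives the matrix elements of $\ln s$. Second-order perturbation theory in Eq.~(\ref{sturm}) then yields
\begin{equation}
k=1+\delta_1+a_s^2(A_2+4\beta_0^2\sigma)-2\beta_0a_s\ln k,\qquad \sigma=n\sum_{j\ge1}\frac{j!}{j^3(2n)_j},
\end{equation}
where
\begin{align}
\delta_1&=\delta_\gamma+a_s(a_1+2\beta_0\bar L),\nonumber\\
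A_2&=a_2+\frac{\pi^2}3\beta_0^2+(4a_1\beta_0+2\beta_1)\bar L+4\beta_0^2(\bar L^2+\tau).
\end{align}
The quantities $\bar L=\ell+\lambda$ and $\tau$ are the mean and variance of $L$ with weight $1/r$. They follow from the first two derivatives of the logarithm of Eq.~(\ref{mom}), and $\sigma$ is summed by partial fractions:
\begin{align}
\lambda_M&=1,&\tau_M&=\frac{\pi^2}6-1,&\sigma_M&=\zeta(3)-\frac{\pi^2}6+1,\nonumber\\
\lambda_B&=\frac{41}{30},&\tau_B&=\frac{\pi^2}6-\frac{961}{900},&\sigma_B&=\frac52\Big[\zeta(3)-\frac{25\pi^2}{72}+\frac{4207}{1728}\Big].
\end{align}
Solving for $k$ to this order, we obtain
\begin{equation}\label{Est}
E_{\rm st}=-b\,m\kappa^2\Big[1+2\delta_1+\delta_1^2-4\beta_0a_s\delta_1+2a_s^2(A_2+4\beta_0^2\sigma)\Big].
\end{equation}
For the meson with $n_f=5$ and $\delta_\gamma=0$, the bracket is $1+(3.201+2.440\ell)\alpha_s+(12.47+9.718\ell+4.467\ell^2)\alpha_s^2$. This agrees with Eq.~(34) of Ref.~\cite{BKS}.

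\paragraph{The two-loop remainder.}
In physical units, the result of Ref.~\cite{BGV}, in the form of Eqs.~(35)--(42) of Ref.~\cite{AW}, is
\begin{equation}\label{dV}
\delta V=\alpha_sa_s^2\Big[\pi^2(12-\pi^2)\sum_{i<j}\frac1{r_{ij}}-\frac12\sum_{i}v_3(\bm r_{ij},\bm r_{ik})\Big].
\end{equation}
Before the last momentum integration is done, the three-body function reads
\begin{equation}\label{v3}
v_3(\bm r,\bm r')=8\int_0^1\! d\xi\,d\xi'\!\int\frac{d^3q}{q^2}\,\hat{\bm r}_T\cdot\hat{\bm r}'_T\;e^{i\bm q\cdot(\xi\bm r-\xi'\bm r')-qA}.
\end{equation}
Here $A=r\sqrt{\xi(1-\xi)}+r'\sqrt{\xi'(1-\xi')}$, and $T$ denotes the part transverse to $\bm q$. Define
\begin{equation}
\bm B_{ij}(\bm x)=\frac{\bm n_i\times\bm n_j}{r_{ij}S_{ij}},\qquad \bm n_i=\frac{\bm x-\bm x_i}{|\bm x-\bm x_i|},\qquad S_{ij}=|\bm x-\bm x_i|+|\bm x-\bm x_j|+r_{ij}.
\end{equation}
The Appendix shows that $v_3(\bm r_{ij},\bm r_{ik})=16\pi\int d^3x\,\bm B_{ij}\cdot\bm B_{ik}$ and $\int d^3x\,\bm B_{ij}^2=\pi(12-\pi^2)/(4r_{ij})$. Since $\bm B_{ji}=-\bm B_{ij}$, Eq.~(\ref{dV}) is a perfect square:
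\begin{equation}\label{square}
\delta V=\frac{\alpha_s^3}{4\pi}\int d^3x\,\big|\bm B_{12}+\bm B_{23}+\bm B_{31}\big|^2\ \ge\ 0 .
\end{equation}
Thus the two-loop three-quark potential is never below half the sum of the $Q\bar Q$ potentials.

For an upper bound, fix $\bm x$, $\bm x_1$ and the distances of quarks 2 and 3 from these two points. Then $\bm B_{12}\cdot\bm B_{13}=|\bm B_{12}||\bm B_{13}|\cos\phi$, where $\phi$ is the dihedral angle about the axis through $\bm x$ and $\bm x_1$. The only other dependence on $\phi$ is the factor $e^{-r_{23}}$ in $\psi_0^2$. It decreases on $[0,\pi]$, so $\int_0^\pi d\phi\,e^{-r_{23}}\cos\phi\ge0$ and $\langle v_3\rangle\ge0$. Using $\langle\sum1/r_{ij}\rangle=15/7$ in the first term of Eq.~(\ref{dV}), we find
\begin{equation}\label{theta}
\langle\delta V\rangle=\vartheta\,\frac{405}{896}(12-\pi^2)\,m\kappa^4,\qquad 0\le\vartheta\le1.
\end{equation}

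\paragraph{Relativistic terms.}
We work in Coulomb gauge. At order $1/m^2$, one-gluon exchange gives the Breit potential times $T_i\cdot T_j$. The one-loop $1/m$ potential can contain the color structures $(T_i\cdot T_j)^2$ and $C_AT_i\cdot T_j$. The first would survive in QED, which has no such term in this gauge. The second is fixed by the singlet result $-C_FC_A\alpha_s^2/(2mr^2)$ \cite{TY,PPS}. Both potentials are therefore half as large for a $QQ$ pair as for the meson.

The only connected three-body graph of order $\alpha_s^2/m$ joins two Coulomb gluons and one transverse gluon at a three-gluon vertex. Its color factor is $f^{abc}T_1^aT_2^bT_3^c\propto[T_1\cdot T_2,T_1\cdot T_3]$, which vanishes on the singlet. Retardation and ultrasoft gluons first contribute at order $m\alpha_s^5$. In units of $m\kappa^4$, the remaining Hamiltonian is then
\begin{align}
H_{\rm rel}&=-\sum_i\frac{\bm p_i^4}8+\sum_{i<j}h_{ij},\nonumber\\
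h_{ij}&=-\frac9{4r^2}+\pi\Big(1+\frac83\bm s_i\cdot\bm s_j\Big)\delta^3(\bm r)+p_i^a\,\frac{\delta^{ab}+\hat r^a\hat r^b}{2r}\,p_j^b ,
\end{align}
with $h_{12}\to2h_{12}$ for the meson. Spin-orbit and tensor terms are omitted because they vanish at first order in $S$ states.

For the mesons this gives $R_\psi=-107/12$ and $R_\eta=-57/4$, the known values \cite{PY,BKS}. For the baryon, $\bm s_i\cdot\bm s_j=1/4$, and $P(\rho)$ gives $\langle r^{-2}\rangle=20/21$ and $\langle\delta^3(\bm r)\rangle=2/(7\pi)$. The Appendix shows that the last term of $h_{ij}$ has mean $-5/21$ and that $\langle\bm p_1^4\rangle=20\pi^2/7-556/21$. Hence
\begin{equation}\label{RB}
R_B=-\frac{45}7+\frac{10}7-\frac57-\frac38\Big(\frac{20\pi^2}7-\frac{556}{21}\Big)=\frac{59-15\pi^2}{14}=-6.360 .
\end{equation}

\paragraph{Higgs exchange.}
Each pair feels the potential $-\alpha_He^{-m_Hr}/r$, with $\alpha_H=m^2/(4\pi v^2)$. This term is formally of third order \cite{BMPR}, but we keep it because $\alpha_H\simeq5\alpha_{\rm em}$. With $z=2m\kappa/(2m\kappa+m_H)$, the pair distributions give
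\begin{equation}\label{Higgs}
E_H^M=-\alpha_Hm\kappa\,z^2,\qquad E_H^B=-\tfrac37\alpha_Hm\kappa\,(2z^2+2z^3+z^4).
\end{equation}

\paragraph{Gluon condensate.}
For $m\kappa^2\gg\Lambda_{\rm QCD}$, the leading nonperturbative effect is the quadratic Stark shift of Voloshin and Leutwyler \cite{VL},
\begin{equation}\label{VLeq}
\delta M=\frac{\pi\langle\alpha_sG^2\rangle}{24\,m^3\kappa^4}\,X,\qquad X=\langle\psi|\bm d^a\cdot(H_8-E)^{-1}\bm d^a|\psi\rangle .
\end{equation}
Here $\bm d^a=\sum_i\bm x_iT_i^a$, $H_8$ is the color-octet Hamiltonian, and $\psi$ is the exact ground state of $H_0$, with energy $E$. For the meson $X=936/425$. The corresponding baryon polarizability was estimated in Ref.~\cite{DGNT}. We bound it without approximating $\psi$ or $H_8$.

Let $\bm p_{ij}=(\bm p_i-\bm p_j)/2$, and let $P_{ij}$ project on the color sextet of a pair. The Hall--Post decomposition \cite{HP} reads
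\begin{equation}\label{HPeq}
H_8=\sum_{i<j}\Big[\tfrac23\bm p_{ij}^2-\frac{1-\frac32P_{ij}}{r_{ij}}\Big],
\end{equation}
and $H_0$ is the same expression with $P_{ij}=0$. Each bracket is at least $-\frac38(1-P_{ij})$, and $\sum P_{ij}=3/2$ on octets. Thus $H_8\ge-9/16$, and $E\le-15/14$ gives $H_8-E\ge57/112$.

Next, $\|\bm d^a\psi\|^2=\frac23\sum\langle r_{ij}^2\rangle=2\langle r_{12}^2\rangle$. The function $\bm r_{12}\psi$ is odd in $\bm r_{12}$, so on it the $(12)$ bracket of $H_0$ is at least $-3/32$. This gives $H_0-E\ge\frac{15}{14}-\frac{27}{32}=\frac{51}{224}$ on that function. The dipole sum rule $\langle\bm r_{12}\psi|H_0-E|\bm r_{12}\psi\rangle=3$ now implies $\langle r_{12}^2\rangle\le224/17$. Therefore
\begin{equation}\label{Xb}
0<X_B\le2\cdot\frac{224}{17}\cdot\frac{112}{57}<52 .
\end{equation}

\paragraph{The mass relation.}
We eliminate the pole mass in favor of $M=M(\psi_t)/2$, using $m=M(1+\kappa^2/2+\dots)$. This adds $\frac3{14}M\kappa^4$ to $\Delta$, and $m$ can be replaced by $M$ everywhere else. Combining Eqs.~(\ref{Est}), (\ref{theta}), (\ref{RB}) and (\ref{Higgs}) gives our main result:
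\begin{equation}\label{main}
\Delta=M\kappa^2\bigg\{\frac37+\frac{6a_1+\beta_0+12\beta_0\ell}7\,a_s+d_2a_s^2+\Big[\frac{997-60\pi^2}{56}+\frac{405}{896}(12-\pi^2)\vartheta\Big]\kappa^2\bigg\}+\Delta_\gamma+\Delta_H ,
\end{equation}
where
\begin{align}
d_2={}&\frac37\Big(a_1^2+2a_2-4a_1\beta_0+\frac{2\pi^2}3\beta_0^2\Big)+(12a_1\beta_0+4\beta_1-8\beta_0^2)\frac{12\ell+1}{28}\nonumber\\
&+\beta_0^2\Big[\frac{36\ell^2+6\ell}7-\frac{421}{70}+12\zeta(3)-\frac{60}7(\tau_B+\sigma_B)\Big],\\
\Delta_\gamma={}&M\kappa^2\Big\{\frac{51}{14}\epsilon-\frac{39}{56}\epsilon^2+\epsilon\,a_s\Big[\frac{51}{14}(a_1+2\beta_0\ell)+\frac{11}7\beta_0\Big]\Big\},\\
\Delta_H={}&\alpha_HM\kappa\,z^2\,\frac{9-12z-6z^2}{14}.
\end{align}
For $n_f=5$ one has $d_2=190.2+103.5\ell+302.3\ell^2$. The square bracket in Eq.~(\ref{main}) equals $7.229+0.963\,\vartheta$.

\section{Mass Analysis}\label{sec:num}

The inputs are listed in Table~\ref{tab:in}. The top mass and the condensate are those of Ref.~\cite{NA}, and we interpret $m_t$ as the pole mass. The central scale $\mu=30$~GeV is close to $2m\kappa$, and we vary it by a factor of two. All our numbers are direct evaluations of the formulas in this paper.

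\begin{table}[h]
\begin{tabular}{|c|c|}\hline
Quantity&Value\\\hline
$m_t$&$172.56(31)$ GeV\\
$\alpha_s(M_Z)$&$0.1180(9)$\\
$\alpha_s(\mu)$ at $\mu=15,\,30,\,60$ GeV&$0.1628,\ 0.1420,\ 0.1260$\\
$\alpha_{\rm em}$ at the scale $2m\kappa$&$1/131$\\
$m_H$, $v$&$125.2$ GeV, $246.22$ GeV\\
$\langle\frac{\alpha_s}\pi G^2\rangle$&$0.012(4)$ GeV$^4$\\\hline
\end{tabular}
\caption{Input parameters.}\label{tab:in}
\end{table}

At the central scale the meson formulas give $M(\psi_t)=342.34$~GeV and $M(\eta_t)=342.27$~GeV. These values only reproduce known results, and they fix $M=171.2$~GeV. The contributions to $\Delta$ are collected in Table~\ref{tab:terms}.

\begin{table}[h]
\begin{tabular}{|l|r|r|r|}\hline
Contribution (MeV)&$\mu=15$ GeV&$\mu=30$ GeV&$\mu=60$ GeV\\\hline
Leading order&864&658&518\\
One-loop static potential&$-176$&72&180\\
Second-order static pair terms&117&36&52\\
$\delta V$ with $\vartheta=1/2$&11&7&4\\
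Relativistic terms and $m\to M$&172&99&62\\
Photon&211&215&211\\
Higgs&16&12&9\\
Shape correction (Appendix)&$-3$&$-2$&$-2$\\\hline
$\Delta$ (GeV)&1.21&1.10&1.03\\\hline
\end{tabular}
\caption{Terms of the mass relation, Eq.~(\ref{main}), and the correction to $\psi_0$.}\label{tab:terms}
\end{table}

We thus find
\begin{equation}\label{res}
M(\Omega_{ttt})=\tfrac32M(\psi_t)+\big(1.10^{+0.12}_{-0.06}\pm0.02\big)\ {\rm GeV}.
\end{equation}
The first error is the scale variation. The second combines 19~MeV from $\alpha_s(M_Z)$, 7~MeV from the full range of $\vartheta$, 3~MeV for the wave function and 10~MeV for omitted effects. The last two are estimates, not bounds. The omitted effects are $Z$ exchange and electroweak annihilation, of natural size $\alpha_{\rm em}m\kappa^3\simeq1$~MeV, and the finite bottom mass, whose linear term is a constant in the potential and cancels in $\Delta$.

Most of the scale dependence comes from the $1/m$ potential, which is proportional to $\alpha_s^4$. As a test of the error, the Appendix computes the third-order $\beta_0$ correction to this term:
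\begin{equation}\label{third}
\delta\Delta=2\beta_0a_s\,M\kappa^4\,(-13.73+28.29\,\ell).
\end{equation}
Adding it changes the last row of Table~\ref{tab:terms} to 1.03, 1.06 and 1.04~GeV. The scale dependence shrinks, and the central value stays within the quoted range. Since Eq.~(\ref{third}) is only part of the third order, we do not use it to reduce the error.

At the central scale, Eqs.~(\ref{VLeq}) and (\ref{Xb}) give condensate shifts of 0.03~MeV for toponium and less than 0.7~MeV for the baryon. The dominance of condensate terms in the sum rules of Ref.~\cite{NA} therefore does not reflect a large nonperturbative contribution to the masses. The Borel windows used there correspond to Euclidean times $t_E\simeq2$~GeV$^{-1}$, for which $m\kappa^2t_E\simeq3$. Coulomb exchange, which those sum rules omit, is then a leading effect.

Table~\ref{tab:comp} compares the results. Absolute masses carry the error of $m_t$ and the slow convergence of the pole scheme. The known third-order term lowers $M(\psi_t)$ by about 0.2~GeV \cite{BKS}, and we allow 0.3~GeV. This gives
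\begin{equation}
M(\Omega_{ttt})=514.6\pm1.0\ {\rm GeV},\qquad M(\Omega_{ttt})-3m_t=-3.1\pm0.5\ {\rm GeV}.
\end{equation}

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}\hline
Method&$M(\eta_t)$&$M(\psi_t)$&$M(\Omega_{ttt})$&$\Delta$\\\hline
Present work&$342.3(7)$&$342.3(7)$&$514.6(1.0)$&$1.10^{+0.12}_{-0.06}\pm0.02$\\
Present work, static QCD only&--&--&--&$0.77$\\
QCD sum rules \cite{NA}&$343.53^{+1.19}_{-1.31}$&$343.59^{+1.17}_{-1.28}$&$517.81^{+1.82}_{-1.88}$&$2.4$\\
Potential model \cite{ZXZ}&$341.02$&$341.02$&$513.58\pm0.87\pm0.23$&$2.05$\\\hline
\end{tabular}
\caption{Masses in GeV. In the last two rows, $\Delta$ is formed from the published central values.}\label{tab:comp}
\end{table}

The second row keeps only the interactions included in Refs.~\cite{AW,AKVW}, evaluated here at fixed order. The missing 0.33~GeV is 30\% of $\Delta$ and lies far outside the scale variation of the static result, 0.75--0.82~GeV. About 0.10~GeV of it is the relativistic QCD correction. The photon contribution is large because it attracts in toponium and repels in the baryon.

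The QCD part of Eq.~(\ref{main}) can also be compared with bottom quarks, although the series converges poorly there. Take $n_f=4$, $M=4.73$~GeV and $\mu=2$--4~GeV, where $\alpha_s=0.301$--0.228. The formula gives $\Delta=0.20$--0.14~GeV, against the lattice value $0.181(12)$~GeV \cite{Meinel}.

\section{Conclusion}\label{sec:con}

We have computed the $\Omega_{ttt}$ mass with all QCD terms through order $m_t\alpha_s^4$, together with photon and Higgs exchange. Equation~(\ref{res}) ties it to the toponium mass with an uncertainty of about 0.1~GeV. The baryon is bound by about 3~GeV, and the leading condensate correction is below 1~MeV. The relativistic and electroweak terms raise the mass, at fixed toponium mass, by 0.33~GeV over a static calculation.

The inequalities (\ref{square}) and (\ref{Xb}) involve no trial function. The closed-form baryon coefficients use $\psi_0$, whose small error is estimated in the Appendix. The main remaining uncertainty is the order $m_t\alpha_s^5$, which requires in particular the three-loop three-quark potential and the ultrasoft energy of the baryon.

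\section*{APPENDIX: Analytical Evaluation of the Matrix Elements}

\paragraph{Relativistic operators.}
In Eq.~(\ref{meas}), an integrand $WO$ of homogeneity degree $d$ gives $(d+2)!/14$ times its integral over the simplex $s=1$.

Let $c=\cos^2(\theta_1/2)=u_1s/[(u_1+u_2)(u_1+u_3)]$. Then $\bm p_1^2\psi_0=(r_{12}^{-1}+r_{13}^{-1}-c)\psi_0$, and
\begin{align}
\Big\langle\frac1{r_{12}r_{13}}\Big\rangle&=\frac47,\qquad
\Big\langle\frac c{r_{12}}\Big\rangle=\frac{24}7\int_0^1\!d\xi\Big(\frac\xi2-\frac{\xi^2}3\Big)=\frac{10}{21},\nonumber\\
\langle c^2\rangle&=-\frac{120}7\int_0^1\!du\,\frac{u^2(1-u)\ln u}{1+u}=\frac{20\pi^2}7-\frac{580}{21}.
\end{align}
Hence $\langle\bm p_1^4\rangle=\frac{40}{21}+\frac87-\frac{40}{21}+\langle c^2\rangle$, as used in Eq.~(\ref{RB}).

For the last term of $h_{23}$, we let the momenta act on the two wave functions. With $c_i=\cos\theta_i$ and $\rho=u_2+u_3$, this gives
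\begin{equation}
\frac{c_1-1-c_2-c_3-(1+c_2)(1+c_3)}{8r_{23}}=-\frac{u_2u_3s}{W\rho}\Big(1+\frac s\rho\Big).
\end{equation}
Its mean is $-\frac{24}{14}\int_0^1d\xi\,\frac{\xi^3}6(\xi^{-1}+\xi^{-2})=-\frac5{21}$.

\paragraph{The field $\bm B_{ij}$.}
Let $\varphi_i=1/|\bm x-\bm x_i|$ and $\bm J_{ij}=(\nabla_{x_i}-\nabla_{x_j})\varphi_i\varphi_j$. Fock's identity $\nabla^2\ln S_{ij}=\varphi_i\varphi_j$ \cite{Fock} gives
\begin{equation}
\nabla^{-2}\bm J_{ij}=\frac{\bm n_j-\bm n_i+2\hat{\bm r}_{ij}}{S_{ij}},\qquad \nabla\times\nabla^{-2}\bm J_{ij}=-2\bm B_{ij}.
\end{equation}
With one Feynman parameter, the transverse part of the Fourier transform of $\bm J_{ij}$ is
\begin{equation}
-4\pi\,(\hat{\bm r}_{ij})_T\int_0^1\!d\xi\;e^{-i\bm q\cdot(\bm x_i-\xi\bm r_{ij})-qr_{ij}\sqrt{\xi(1-\xi)}}.
\end{equation}
Parseval's theorem then shows that $16\pi\int\bm B_{ij}\cdot\bm B_{ik}$ equals Eq.~(\ref{v3}). In prolate spheroidal coordinates,
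\begin{equation}
\int d^3x\,\bm B_{ij}^2=\frac\pi{r_{ij}}\int_1^\infty\!d\xi\int_{-1}^1\!d\eta\,\frac{(\xi-1)(1-\eta^2)}{(\xi+1)(\xi^2-\eta^2)}=\frac\pi{r_{ij}}\Big(3-\frac{\pi^2}4\Big).
\end{equation}

\paragraph{Shape corrections.}
By Eq.~(\ref{local}), $\psi_0$ is the exact ground state of $H_0+w$. We treat $-w$ as a perturbation and write $\psi=\psi_0(1+\sum_a\eta_aF_a)$. Define
\begin{equation}
[F,F']=\tfrac18\sum_i\nabla_iF\cdot\nabla_iF',\qquad D_{ab}=4\langle[F_a,F_b]\rangle,\qquad C_a(O)=\langle OF_a\rangle-\langle O\rangle\langle F_a\rangle.
\end{equation}
The Hylleraas variational principle gives $\eta=D^{-1}C(w)$, $\delta b=\eta\cdot C(w)$ and $\delta\langle O\rangle=2\eta\cdot C(O)$.

The shape variables are $p=(u_1u_2+u_2u_3+u_3u_1)/s^2$ and $q=u_1u_2u_3/s^3$. They are statistically independent of $s$ and obey $q(1+w)=wp$. From $\sum r_{ij}^2=s^2(1-p)/2$ and Heron's formula we find
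\begin{align}
[s,s]&=1+w,& s[p,s]&=2(1-p)(1+w)-\tfrac32,& s[q,s]&=w(1-3p),\nonumber\\
s[p,p]&=2(1-p)[p,s],& s[p,q]&=2(1-p)[q,s],& s^2[q,q]&=q(1-p)(1-8w).
\end{align}
The required averages are polynomial integrals:
\begin{equation}
\langle p\rangle=\tfrac{13}{49},\quad\langle p^2\rangle=\tfrac{43}{588},\quad\langle wp\rangle=\tfrac1{49},\quad\langle wp^2\rangle=\tfrac1{168},\quad\langle wq\rangle=\tfrac1{588},\quad\langle wpq\rangle=\tfrac1{1960}.
\end{equation}
We choose $F_1=s^2(p-\frac3{10})$ and $F_2=s^2(q-\frac1{42})$. These are $D$-orthogonal to every function of $s$, so their effects add to the radial ones. Then
\begin{equation}
D=\begin{pmatrix}612/35&18/7\\18/7&166/245\end{pmatrix},\qquad C(w)=\begin{pmatrix}3/49\\3/196\end{pmatrix},\qquad \eta=\begin{pmatrix}0.00041\\0.02105\end{pmatrix}.
\end{equation}
This gives $\delta b=3.47\times10^{-4}$. The function $F_2$ alone gives $3.46\times10^{-4}$.

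Writing $C_a(r^{\nu-1})=\langle r^{\nu-1}\rangle\chi_a(\nu)$, the simplex integrals give
\begin{align}
\chi_1&=\frac{(\nu+2)(\nu^3+22\nu^2+187\nu+570)}{5(\nu+5)(\nu+6)}-\frac3{10}(\nu+5)(\nu+6)+\frac{51}{35},\nonumber\\
\chi_2&=\frac{(\nu+2)(\nu+3)(\nu+9)(\nu+10)}{5(\nu+5)(\nu+6)(\nu+7)}-\frac{(\nu+5)(\nu+6)}{42}+\frac3{14}.
\end{align}
Both vanish at $\nu=1$, as normalization requires. The static coefficients change by
\begin{equation}
\delta\lambda=2\eta\cdot\chi'(0)=0.0007,\qquad \delta\tau=2\eta\cdot\chi''(0)=-0.0027,\qquad \delta\sigma=\tfrac{15}7\,\chi'(0)^TD^{-1}\chi'(0)=0.007 .
\end{equation}
The values at $\nu=-1$ and $\nu=-2$ show that $\langle r^{-2}\rangle$ and $\langle\delta^3(\bm r)\rangle$ decrease by 0.13\% and 0.5\%.

At $\mu=30$~GeV, the changes $\delta b$, $\delta\lambda$, $\delta\tau$ and $\delta\sigma$ shift $\Delta$ by $-1.0$, $-0.7$, $+0.3$ and $-0.7$~MeV. The two singular operators contribute about 0.1~MeV each. The least well converged quantity is $\delta\sigma$: the basis $s(p-\frac13)$, $s(q-\frac1{35})$ gives 0.011, a further $-0.3$~MeV. We have not corrected the two momentum-dependent operators, whose entire contributions are below 10~MeV each. The assigned error of 3~MeV exceeds the whole computed shift.

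\paragraph{Running of the $1/m$ potential.}
The $1/m$ potential adds a term proportional to $1/s$ to $U$ in Eq.~(\ref{sturm}), and running multiplies it by $1+4\beta_0a_sL$. Its interference with the one-loop static term follows from Eq.~(\ref{me}) and the sum $\sum_{j\ge1}j!/[j^2(2n)_j]=\zeta(2,2n)$, a Hurwitz zeta function. In the radial space, the $\beta_0$ terms multiply the $1/m$ energy by
\begin{equation}
1+2\beta_0a_s\big[2\bar L+2\tilde L-1-2n\,\zeta(2,2n)\big].
\end{equation}
Here $\tilde L$ is the mean of $L$ with weight $1/r^2$, equal to $\ell$ for the meson and $\ell+9/20$ for the baryon. For the meson the bracket is $4\ell+3-\pi^2/3$, which agrees with the $\beta_0C_AC_F$ term in Eq.~(22) of Ref.~\cite{BKS}. For the baryon it is $4\ell+1.527$. Weighting these by $27/2$ and $-45/7$ gives Eq.~(\ref{third}).

\end{document}
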